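\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\newcommand{\EAL}{\textsf{EAL}}
\newcommand{\LAL}{\textsf{LAL}}
\newcommand{\lin}{\multimap}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Rd}{\mathcal{R}}
\newcommand{\push}[2]{(#1,#2)^{+}}
\newcommand{\pop}[2]{(#1,#2)^{-}}

\title{Sharing Graphs and Box Depth:\\ Overhead and Tightness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lamping's abstract algorithm evaluates the lambda-terms of Elementary and Light Affine Logic (\EAL, \LAL). Baillot, Coppola and Dal Lago showed that it respects the complexity classes of these logics, and Guerrini and Solieri that its cost is at most quadratic in that of proof-net reduction. We determine its worst-case overhead as a function of the box depth. If some strategy normalises a proof-net of depth $d$ at cost $C$, then the abstract algorithm performs at most $(8\min\{d,\sqrt{2C}\}+20)\,C$ interactions. This is linear in $C$ at each fixed depth and $O(C^{3/2})$ in general. The dependence on $d$ is optimal up to a constant, already for \LAL\ terms without weakening, some of which need $\Omega(C\log C)$ interactions. The proofs combine context semantics with combinatorics on words.
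\end{abstract}

\section{Introduction}

\paragraph{Background and Motivations.}
A term typed in \EAL\ or \LAL\ \cite{Girard98,Asperti98} comes with two evaluation procedures:
\begin{enumerate}
\item \emph{Proof-net reduction} copies whole boxes. Its cost obeys the bounds of the logic and depends heavily on the strategy.
\item \emph{Lamping's abstract algorithm} \cite{Lamping90} copies one node at a time, using fans that travel through a sharing graph. Its cost does not depend on the strategy.
\end{enumerate}
The second procedure saves work by sharing redexes, but it also spends steps on fans that cross or cancel each other. Such steps have no counterpart in proof-nets. We ask how much the abstract algorithm can lose in this way against the \emph{best} proof-net strategy. The answer is a factor proportional to the depth of the proof-net. Since light logics are meant to be used at fixed depth, the loss in their intended use is a constant factor.

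\paragraph{The Cost of the Abstract Algorithm.}
Optimality in L\'evy's sense \cite{Levy78} does not settle the question. The work needed to implement $n$ parallel beta-steps has no elementary bound in $n$ \cite{AM01}, even within \EAL\ \cite{ACM04}. Baillot, Coppola and Dal Lago \cite{BCD} proved that, at fixed depth, the number of interactions is polynomial for \LAL\ and elementary for \EAL. Their estimate composes the proof-net bounds once per level, so for \LAL\ it raises the degree of the polynomial.

The strongest later result we know is due to Guerrini and Solieri \cite{GS17}. Through a syntactic simulation, they bound the cost of shared reduction by a quadratic function of the cost of proof-net reduction. In the other direction, Asperti's survey \cite{Asperti17} reports that no counterexample to the efficiency of the algorithm was known, and we are not aware of an earlier superlinear lower bound.

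\paragraph{Contributions.}
Let $N$ be a proof-net of depth $d$, and let $C$ be the cost of any reduction of $N$ to normal form, that is, roughly, the number of steps plus the number of nodes copied.
\begin{itemize}
\item Every reduction of the sharing graph of $N$ has length at most
\[ \bigl(8\min\{d,\sqrt{2C}\}+20\bigr)\,C \]
(Theorem~\ref{th:upper}). The quadratic bound thus becomes linear at fixed depth, and $O(C^{3/2})$ with no assumption on the depth.
\item For every $d\geq1$ there are arbitrarily large \LAL\ proof-nets that need at least $dC/84$ interactions (Theorem~\ref{th:lower}). When $d$ grows this gives $\Omega(C\log C)$, so no linear bound holds uniformly in the depth.
\item All the translations into sharing graphs allowed in \cite{BCD} lead to exactly the same number of interactions (Proposition~\ref{prop:language}).
\end{itemize}
We work with the two rewriting systems of \cite{BCD}. In particular, neither side erases garbage, and readback is not counted.

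The method is to regard paths as words. Interactions then correspond to words that can be extended in two ways at each end, the \emph{bispecial factors} of \cite{Cassaigne97}. A proof-net reduction of cost $C$ builds all the relevant words with $O(C)$ concatenations, and each concatenation pays for at most one annihilation per fan index.

\section{Proof-Nets and Their Cost}

We use the proof-nets of \cite{BCD}, with second order quantifiers and type fixpoints, and recall what we need of them. Every node has one \emph{principal} port. There are three kinds of nodes:
\begin{itemize}
\item \emph{Binary} nodes have two auxiliary ports, numbered $1$ and $2$. They are abstraction $R_\lin$ (bound variable, body), application $L_\lin$ (argument, result) and contraction $X$.
\item \emph{Unary} nodes have one auxiliary port. They are the doors of boxes and the nodes for $\forall$ and $\mu$.
\item \emph{Terminals} have no auxiliary port. They are the weakenings, and dummy nodes that we attach to the free ends of edges.
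\end{itemize}
A box communicates with the outside through one main door and some auxiliary doors, whose principal ports face outwards. The depth $\partial(v)$ of a contraction $v$ is the number of boxes around it, and $\partial(N)$ is the maximal nesting of boxes in $N$. We write $|N|$ for the number of nodes, and $\|N\|$ or $\|B\|$ for the number of binary nodes in a net $N$ or a box $B$. Reading $\S$ as $!$ turns \LAL\ proof-nets and their reductions into \EAL\ ones, so we treat both logics together.

\paragraph{Reduction.}
A step acts on an edge between two principal ports, and is of one of three kinds:
\begin{itemize}
\item A \emph{$\lin$-step} removes an abstraction and an application. For $s=1,2$ it joins the edges at their ports $s$.
\item A \emph{contraction step} fires a contraction $w$ on a box $B$. It removes $w$ and replaces $B$ by copies $B_1,B_2$, where the main door of $B_s$ receives the edge at port $s$ of $w$. Each auxiliary door of $B$ gives rise to a new contraction, whose port $s$ is joined to that door in $B_s$.
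\item A \emph{neutral step} removes two unary nodes. If they are doors, it merges their boxes.
\end{itemize}
A copy \emph{descends} from its original, and the new contractions descend from $w$. We use three standard properties, which come from stratification, acyclicity and typing respectively \cite{Girard98,BCD}:
\begin{itemize}
\item[(P1)] The descendants of a contraction have the same depth as it has.
\item[(P2)] No cycle avoids all binary nodes. No cycle leaves each of its nodes by the principal port and enters the next by an auxiliary port.
\item[(P3)] In a normal proof-net, an edge between two principal ports has a terminal at one end.
\end{itemize}

\paragraph{Cost.}
A \emph{normalisation} of $N$ is any reduction from $N$ to a normal proof-net.

\begin{definition}[Cost]
A neutral step costs $0$ and a $\lin$-step costs $1$. A contraction step on a box $B$ with $k$ auxiliary doors costs $1+\|B\|+k$. The cost $C(\rho)$ of a reduction $\rho$ is the sum of the costs of its steps.
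\end{definition}

Our upper bound remains true for any measure that charges more. Suppose that $\rho:N\to^*M$ has $b$ $\lin$-steps and $c$ contraction steps. Counting binary nodes gives
\begin{equation}\label{eq:cost}
C(\rho)=\|M\|-\|N\|+3b+2c .
\end{equation}
The classical bounds therefore apply to the cost.

\begin{theorem}[Girard \cite{Girard98}; see also \cite{BCD}]\label{th:girard}
For each $d$ there is a polynomial (an elementary function) $e_d$ such that every \LAL\ (\EAL) proof-net $N$ of depth $d$ reduces in at most $e_d(|N|)$ steps to a normal form of size at most $e_d(|N|)$.
\end{theorem}

\section{Lamping's Abstract Algorithm}

A \emph{sharing graph} consists of terminals and of binary nodes $\lambda$, $@$ and \emph{fans}. Each fan has an integer index, which we call its \emph{sort}. The nodes $\lambda$ and $@$ share one further sort, the \emph{multiplicative} one. A \emph{cut} is an edge between the principal ports of two binary nodes $u$ and $v$. An \emph{interaction} rewrites a cut as follows:
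\begin{itemize}
\item \emph{Annihilation}, if the sorts are equal. Remove $u$ and $v$ and, for $s=1,2$, join the edges at their ports $s$.
\item \emph{Copying}, if the sorts differ. Replace $u,v$ by copies $u_1,u_2,v_1,v_2$. The principal port of $u_t$ takes the place of port $t$ of $v$, and that of $v_s$ takes the place of port $s$ of $u$. A new edge joins port $s$ of $u_t$ to port $t$ of $v_s$.
\end{itemize}

A \emph{labelling} $\F$ of a proof-net $N$ gives an index to each contraction, and descendants inherit it. The sharing graph $G(N,\F)$ is obtained by forgetting boxes and unary nodes, and turning $R_\lin$, $L_\lin$ and each contraction $v$ into $\lambda$, $@$ and a fan of index $\F(v)$. In such a graph and its reducts, the input/output orientation of edges rules out cuts between two $\lambda$ or two $@$ nodes. The rules above are thus exactly those of \cite{BCD}.

The labellings allowed in \cite{BCD} are those \emph{compatible with depths}, meaning that contractions with equal indices have equal depths. As a tool we use a larger class.

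\begin{definition}[Safe labellings]
A labelling of $N$ is \emph{safe} for a reduction $\rho$ of $N$ if, whenever $\rho$ fires a contraction $w$ on a box $B$, no contraction inside $B$ has the index of $w$.
\end{definition}

\begin{lemma}\label{lem:colour}
Let $\rho$ be a reduction of $N$. Every labelling compatible with depths is safe for $\rho$. Some labelling that is safe for $\rho$ uses at most $1+\min\{\partial(N),\sqrt{2C(\rho)}\}$ indices.
\end{lemma}
\begin{proof}
The contractions inside $B$ are deeper than $w$, so the first claim follows from (P1). Now call two contractions of $N$ adjacent if $\rho$ fires a descendant of one on a box containing a descendant of the other. The safe labellings are the proper colourings of this graph, which has at most $C(\rho)$ edges. Let $\chi$ be its chromatic number. Colouring by depth shows $\chi\leq\partial(N)+1$. In a colouring with $\chi$ colours any two classes are joined by an edge, so $\chi(\chi-1)/2\leq C(\rho)$, and $\chi\leq1+\sqrt{2C(\rho)}$.
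\end{proof}

\section{Context Semantics}

We use the context semantics of \cite{BCD}, which derives from \cite{GAL92}, but with infinite stacks. This makes it exactly invariant under proof-net reduction.

\subsection{Paths and Meetings}

The following notions apply both to sharing graphs and to labelled proof-nets, whose binary nodes have the sorts of their translations.

A \emph{path} is a nonempty finite sequence of oriented edges in which each edge enters the node that the next one leaves, and exactly one of the two ports involved is principal. It is \emph{complete} if both its ends are terminals. Crossing a binary node $v$ from port $s$ to the principal port is a \emph{push}, written $\push vs$. The opposite crossing is a \emph{pop}, written $\pop vs$. These letters, in order, form the \emph{word} of the path. In a sharing graph, a path with a nonempty word is determined by its word. A \emph{factor} of a word is a block of consecutive letters.

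\begin{definition}[Runs and valid paths]
A \emph{context} assigns to each sort an infinite stack over $\{1,2\}$. A \emph{state} is an oriented edge with a context. A state moves to the next by crossing a node. A push $\push vs$ puts $s$ on the stack of the sort of $v$. A pop $\pop vs$ requires $s$ on top of that stack and removes it. Unary nodes leave the context unchanged. A \emph{run} is a sequence of consecutive states, and a path is \emph{valid} if it underlies a run.
\end{definition}

Moves are deterministic forwards and backwards, and are blocked only at terminals. Each state therefore lies on a unique \emph{maximal} run, which a priori may be infinite. The reverse of a valid path is valid.

Within each sort, read pushes as opening brackets and pops as closing brackets, and match them in the usual way. A path is valid if and only if any two matched letters have the same port number, since the unmatched pops only prescribe a finite part of the initial context.

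Let $\pi$ be a valid path in a sharing graph whose last edge enters a binary node $v$. There are three cases for extending $\pi$ across $v$:
\begin{itemize}
\item[(E1)] It enters an auxiliary port. Its only extension ends with a push and is valid.
\item[(E2)] It enters the principal port and has an unmatched push of the sort of $v$. Exactly one extension is valid, and it ends with a matched pop.
\item[(E3)] It enters the principal port and has no such push. Both extensions are valid, and they end with an unmatched pop.
\end{itemize}

\begin{definition}[Meetings]
A valid path is \emph{right-open} if it is in case \textup{(E3)}, and \emph{left-open} if its reverse is right-open. A \emph{meeting} is a path that is both. It is \emph{annihilating} if its two end nodes have the same sort, and \emph{copying} otherwise. We write $\mu_a(G)$ and $\mu_c(G)$ for the numbers of meetings of each kind in $G$, and $\mu(G)$ for their sum.
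\end{definition}

Explicitly, a left-open path starts at the principal port of a binary node and has no unmatched pop of the sort of that node. Meetings are exactly the valid paths with two valid extensions at each end.

\subsection{Sharing Graph Reduction and Meetings}

Meetings are virtual redexes in the spirit of \cite{DR93,AL95}, and the annihilating ones already enter the weight defined in \cite{BCD}. They count interactions exactly.

\begin{lemma}\label{lem:step}
If $G$ reduces to $H$ by one interaction, then $\mu(G)=\mu(H)+2$.
\end{lemma}
\begin{proof}
Let $e$ be the cut, between $u$ and $v$. Its two orientations are meetings. We put the other meetings of $G$ in bijection with those of $H$. Every statement below also holds with $u$ and $v$ exchanged.

\emph{Annihilation.} A path that starts with $e$ and goes on begins with an unmatched pop of the sort of its first node, so it is not left-open. By symmetry no other meeting ends with $e$ either. The other meetings therefore cross $u$ and $v$ only in adjacent pairs $\push us\pop vs$. Deleting these matched pairs gives the corresponding path of $H$, and does not change how the remaining letters are matched. Conversely, a meeting of $H$ determines the pairs to be reinserted.

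\emph{Copying.} Replace each pair $\push us\pop vt$ by $\pop{v_s}t\push{u_t}s$. This exchanges two adjacent letters of different sorts, so it has no effect on matching. If the path starts at $u$ with the edge $e$ and the letter $\pop vt$, delete both and let it start at the principal port of $u_t$. The deleted letter is an unmatched pop whose sort is not that of $u$, so validity and both kinds of openness are unaffected. Treat the end of the path symmetrically. Each of the four new edges joins two auxiliary ports, and so is never the first or last edge of a meeting. Hence the transformation can be undone, in a unique way, on every meeting of $H$.
\end{proof}

\begin{proposition}\label{prop:count}
If $\mu(G)$ is finite, every maximal reduction of $G$ has length $\mu(G)/2$.
\end{proposition}
\begin{proof}
The first edge of a meeting that enters a principal port is a cut. So a normal graph has no meeting, and Lemma~\ref{lem:step} gives the result.
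\end{proof}

\subsection{Proof-Net Reduction and Readings}\label{sect:readings}

Fix a normalisation $\rho:N=N_0\to\cdots\to N_n=M$ and a labelling $\F$ that is safe for $\rho$. In the manner of L\'evy's labels \cite{Levy78,AL95}, we record on each $N_j$ how its paths arise from paths of $N$.

Each oriented edge of $N_j$ carries a word over the letters of $N$. The opposite orientation carries the reversed word, with pushes and pops exchanged. Each binary node is either \emph{named} by a node of $N$ or \emph{silent}. The \emph{reading} of a path or run concatenates the words on its edges and the letters of its crossings of named nodes, each node being replaced by its name. To \emph{fuse} two consecutive edges across a node is to replace them by one edge that carries their reading.

In $N_0$ all edges carry the empty word and each binary node is its own name. Steps update these data as follows:
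\begin{itemize}
\item A neutral step fuses the edges across the two nodes it removes.
\item A $\lin$-step makes two copies of the edge between the principal ports. It fuses the $s$-th copy, across both nodes, with the edges at their ports $s$.
\item A contraction step copies $B$ and the edge from $w$ to $B$, with their words and names. It fuses the $s$-th copy of that edge, across $w$, with the edge at port $s$ of $w$. The new contractions are silent. Their auxiliary edges carry the empty word, and their principal edges keep the words they had.
\end{itemize}
None of these data depends on $\F$.

\begin{lemma}[Invariance]\label{lem:invariance}
The maximal runs of $N_j$ and of $N_{j+1}$ have the same set of readings.
\end{lemma}
\begin{proof}
This is clear for a neutral step. A run that enters a $\lin$-redex at port $s$ pushes $s$ and pops it at once. It leaves by port $s$ of the other node with the same context, just as it does along the fused edge.

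For a contraction step we use the map on contexts from \cite{BCD}, which infinite stacks turn into a bijection. Let $w$ be fired on $B$, and let $i$ be its index. To a state inside $B_s$ whose $i$-th stack is $S$, associate the state on the corresponding edge inside $B$ whose $i$-th stack is $sS$ and whose other stacks are the same. Every state inside $B$ is obtained exactly once. States outside the redex correspond to themselves. By safety no node inside $B$ acts on the $i$-th stack, so moves inside the boxes correspond. There are two ways to enter:
\begin{itemize}
\item At port $s$ of $w$, with $i$-th stack $S$. The run of $N_j$ arrives in $B$ with $sS$, and the run of $N_{j+1}$ arrives in $B_s$ with $S$.
\item At an auxiliary door, with an $i$-th stack that we write uniquely as $sS$. The run of $N_j$ arrives in $B$ with $sS$. The run of $N_{j+1}$ pops $s$ at a silent contraction and arrives in $B_s$ with $S$.
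\end{itemize}
In both cases the resulting states correspond and the readings agree. Exits are entries run backwards. So maximal runs correspond, with equal readings.
\end{proof}

Let $\Rd$ be the set of readings of the complete paths of $M$.

\begin{proposition}\label{prop:language}
The set $\Rd$ is finite, and a path of $G(N,\F)$ is valid if and only if its word is a factor of a word of $\Rd$. All maximal reductions of $G(N,\F)$ have the same finite length $T(N)$, and this number depends neither on $\rho$ nor on the safe labelling $\F$.
\end{proposition}
\begin{proof}
By (P3), once a path of $M$ has left a non-terminal node by its principal port, it enters only auxiliary ports until it meets a terminal. By (P2), this final part has bounded length. So does the part before it, as one sees by reversing the path. Moreover all pops precede all pushes, so every path of $M$ is valid. Hence $\Rd$ is finite and is the set of readings of the maximal runs of $M$.

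By Lemma~\ref{lem:invariance}, $\Rd$ is also the set of words of the maximal runs of $N$, and so of $G(N,\F)$. This gives the description of the valid paths. It follows that the valid paths, and with them the meetings, form a finite set that is the same for all labellings safe for $\rho$. Now apply Proposition~\ref{prop:count}, and note that the labelling by depths is safe for every $\rho$.
\end{proof}

Independence from the order of interactions is a general property of interaction nets \cite{Lafont97}. What we shall use is independence from $\F$: to bound $T(N)$ we may choose a labelling with few indices.

\section{Complexity}

We first bound the number of meetings of a sharing graph whose valid paths have a short description. We then extract such a description from a normalisation.

\begin{definition}[Generating sequences]
A \emph{generating sequence} for a sharing graph $G$ is a sequence $x_1,\ldots,x_g$ of words of valid paths such that:
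\begin{itemize}
\item each $x_j$ is written as $y_ja_jz_j$, where $a_j$ is a letter and each of $y_j,z_j$ is empty or a factor of some $x_l$ with $l<j$;
\item every nonempty word of a valid path is a factor of some $x_j$.
\end{itemize}
\end{definition}

This is a variant of the straight-line programs of text compression, where it is standard that a new factor must overlap a junction \cite{Charikar05}. The nesting argument in the next proof resembles the one by which Droubay, Justin and Pirillo \cite{DJP01} count palindromes.

\begin{lemma}[Annihilating meetings]\label{lem:annih}
If $G$ has at most $k$ sorts and a generating sequence of length $g$, then $\mu_a(G)\leq kg$.
\end{lemma}
\begin{proof}
For a nonempty word $y$ of a valid path, let $\tau(y)$ be the least $j$ such that $y$ is a factor of $x_j$. For this $j$, every occurrence of $y$ in $x_j$ covers the position of $a_j$, since otherwise $y$ would be a factor of $y_j$ or $z_j$.

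Fix a sort $i$. Let $\pi$ be a meeting from $u$ to $v$, both of sort $i$, and let $\omega$ be its word. All letters of sort $i$ in $\omega$ are matched. Therefore
\[ \pi^s=\push us\;\omega\;\pop vs\qquad(s=1,2) \]
are words of valid paths, and each of them determines $\pi$. Wherever $\pi^s$ occurs as a factor, its first and last letters are matched with each other. Two intervals that are delimited by matched brackets of the same sort and share a position are either equal, or nested with no common endpoint.

We have $\tau(\pi^1)\neq\tau(\pi^2)$. Otherwise the two words would have occurrences sharing a position, and these would coincide because they have the same length. But the first letters of $\pi^1$ and $\pi^2$ differ. Put
\[ j(\pi)=\max\{\tau(\pi^1),\tau(\pi^2)\}. \]

It is enough to show that $\pi\mapsto j(\pi)$ is injective on the annihilating meetings of sort $i$. Suppose that $\pi\neq\theta$ and $j(\pi)=j(\theta)=j$, the maxima being reached by $\pi^s$ and $\theta^t$. These two words are different, and their occurrences in $x_j$ share a position. So one of them, say $\pi^s$, lies strictly between the first and last letters of the other. Then $\pi^s$ is also a factor of $\theta^{3-t}$, and
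\[ j=\tau(\pi^s)\leq\tau(\theta^{3-t})<j, \]
a contradiction.
\end{proof}

The next lemma is a finite version of Cassaigne's balance between strong and weak bispecial factors \cite{Cassaigne97}.

\begin{lemma}[Copying meetings]\label{lem:copy}
If $G$ has a generating sequence of length $g$, then $\mu_c(G)\leq\mu_a(G)+g$.
\end{lemma}
\begin{proof}
There are finitely many valid paths. The left-open paths that start at a given binary node form a tree under extension at the end. A path that ends at a terminal is a leaf. In cases (E1) and (E2) there is exactly one child. In case (E3) the path is a meeting, with two children if it is copying and none if it is annihilating. In a finite tree of this kind there are more leaves than vertices with two children. Summing over all binary nodes gives $\mu_c(G)\leq\mu_a(G)+\ell$, where $\ell$ is the number of left-open paths that end at a terminal.

Similarly, the valid paths that end at a given terminal form a tree under extension at the start. Its leaves are complete paths, and its vertices with two children are the left-open paths. If there is such a vertex, all leaves have nonempty words. So $\ell$ is at most the number of valid complete paths with a nonempty word. Such a word is a factor of some $x_j$. It equals $x_j$, because $x_j$ is the word of a path and a complete path has no extension. Hence $\ell\leq g$.
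\end{proof}

We return to the setting of Section~\ref{sect:readings} and write $G=G(N,\F)$. The cost $C(\rho)$ may be much smaller than $\|N\|$, so we first discard the nodes that $\rho$ does not touch. A binary node of $N$ is \emph{idle} if $\rho$ never removes or copies it. Let $G^\circ$ and $M^\circ$ be obtained from $G$ and $M$ by replacing each idle node with three terminals, one for each port. The valid paths of $G^\circ$ are the valid paths of $G$ that cross no idle node.

\begin{lemma}\label{lem:idle}
$\mu(G^\circ)=\mu(G)$.
\end{lemma}
\begin{proof}
We must show that no meeting of $G$ starts at, ends at or crosses an idle node $u$. In $M$, the letters of $u$ appear on no edge, and only $u$ itself is named $u$. A path of $M$ that leaves $u$ by its principal port has a unique continuation to a terminal. So all occurrences of $\push u1$ and $\push u2$ in words of $\Rd$ are followed by one and the same suffix $z$.

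A valid path of $G$ that starts at the principal port of $u$ has a valid extension backwards across $u$. By Proposition~\ref{prop:language}, its word is then a prefix of $z$. Such a path cannot have two valid extensions at its end, so it is not right-open. But a meeting that starts at $u$, or contains a push at $u$, would have a right-open final part of this form. The remaining cases follow by reversing the meeting.
\end{proof}

\begin{proposition}\label{prop:generate}
The graph $G^\circ$ has a generating sequence of length at most $8\,C(\rho)$.
\end{proposition}
\begin{proof}
A \emph{wire} is a path that crosses only unary nodes and is maximal with this property. We build the sequence while following $\rho$. Call a word \emph{available} if it is empty or a factor of a word already listed. We keep the readings of all wires available. In $N_0$ they are empty.

A neutral step does not change the readings of wires. In the other steps, before any fusion is made, the reading of each wire is a factor of the reading of an old wire. We then make the fusions one at a time. A fusion across a binary node joins two wires, which are distinct by (P2) and have available readings $y$ and $z$. If the node is named, the new reading is $yaz$ for a letter $a$. If it is silent, the new reading is $yz$, which is either available or of the form $yaz'$ with $z=az'$. So it suffices to list at most two words of the required shape, one for each orientation. Removing a binary node takes two fusions, and hence adds at most four words.

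After the last step we pass to $M^\circ$ and fuse each wire into a single edge. By (P2) and (P3), as long as binary nodes remain, one of them has a principal edge that ends at a terminal. Duplicate this edge and its terminal, and remove the node by fusing the $s$-th copy with the edge at port $s$, for $s=1,2$. This preserves (P2), (P3) and the set of readings of complete paths, and again adds at most four words. At the end every complete path is a single edge. So the readings of all complete paths of $M^\circ$ are available.

Every listed word is a factor of the reading of a wire of some $N_j$, or of a path of $M$. By Lemma~\ref{lem:invariance} it is a factor of a word of $\Rd$. It contains no letter of an idle node, so it is the word of a valid path of $G^\circ$. Conversely, the word of a valid path of $G^\circ$ is a factor of a word of $\Rd$ and contains no such letter. It is therefore a factor of the reading of a complete path of $M^\circ$, and is available. Thus the sequence is generating.

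It remains to count the removed nodes. Each binary node of $M^\circ$ was produced by a contraction step, as a copy or as a new contraction. A $\lin$-step therefore accounts for $2$ removed nodes, and a contraction step on a box $B$ with $k$ auxiliary doors for at most $1+2\|B\|+k$. The total is at most $2\,C(\rho)$, with at most four words for each node.
\end{proof}

\begin{theorem}[Upper bound]\label{th:upper}
Let $N$ be an \EAL\ or \LAL\ proof-net and let $\rho$ be any normalisation of $N$. For every labelling $\F$ compatible with depths, every reduction of $G(N,\F)$ has length at most
\[ T(N)\;\leq\;\Bigl(8\min\bigl\{\partial(N),\sqrt{2C(\rho)}\bigr\}+20\Bigr)\,C(\rho). \]
\end{theorem}
\begin{proof}
Let $m$ be the minimum in the statement. By Lemma~\ref{lem:colour} and Proposition~\ref{prop:language}, the maximal reductions of $G(N,\F)$ have length $T(N)$, and we may compute $T(N)$ from a safe labelling with at most $m+1$ indices. The corresponding graph $G$ has at most $m+2$ sorts. Lemmas~\ref{lem:annih}, \ref{lem:copy} and~\ref{lem:idle} and Proposition~\ref{prop:generate} give
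\[ 2\,T(N)=\mu(G)=\mu(G^\circ)\leq\bigl(2(m+2)+1\bigr)\cdot8\,C(\rho). \qedhere \]
\end{proof}

As an application, let $e_d$ be any function for which Theorem~\ref{th:girard} holds. By \eqref{eq:cost}, a proof-net of depth $d$ has a normalisation of cost at most $4e_d(|N|)$. Hence
\[ T(N)\leq(32d+80)\,e_d(|N|). \]
For \LAL, the abstract algorithm therefore obeys a polynomial bound of the \emph{same degree} as proof-net reduction.

\section{Tightness}

We now show that the factor $\partial(N)$ is needed. The examples force $d$ fan indices to be popped in the order in which they were pushed, so that two complete trees of fans meet with their levels in opposite orders. This is the pattern of the bit-reversal permutation, a classical source of $n\log n$ lower bounds \cite{Wilber89}.

\subsection{A Family of Terms}

Let $I=\lambda z.z$ and $D=\lambda x.\lambda f.\,f\,(x\,I)\,(x\,I)$, and define
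\begin{align*}
h_1&=I, & h_{n+1}&=\lambda g.\,g\,h_n,\\
p_1&=y, & p_{n+1}&=\lambda g_{n+1}.\,(D\,p_n)\{y\,g_{n+1}/y\}.
\end{align*}
Our terms are $t_d=(D\,p_d)\{h_d/y\}$. Written out,
\[ t_d=D\,(\lambda g_d.\,D\,(\lambda g_{d-1}.\cdots D\,(\lambda g_2.\,D\,(h_d\,g_d\cdots g_2))\cdots)). \]
To type them in \LAL, let $A_1=Z_1=\alpha\lin\alpha$ and $E_1=A_1\lin A_1$, and put
\begin{gather*}
A_{n+1}={!E_n}\lin{!E_n},\qquad E_{n+1}=A_{n+1}\lin{!E_n},\\
Z_{n+1}=\S\bigl((Z_n\lin Z_n\lin\alpha)\lin\alpha\bigr).
\end{gather*}
By induction on $n$ we have the following derivations, none of which uses weakening:
\begin{itemize}
\item $\vdash D:{!(A_n\lin Z_n)}\lin Z_{n+1}$, with a $\S$-box around the abstraction on $f$ and one contraction on $x$ outside it.
\item $\vdash h_n:E_n$. Within $h_{n+1}$, the term $h_n$ lies in a closed $!$-box.
\item $y:E_n\vdash p_n:A_n\lin Z_n$. Putting $p_n$ in a $!$-box with one auxiliary door gives $y:{!E_n}\vdash D\,p_n:Z_{n+1}$. Within $p_{n+1}$, the application $y\,g_{n+1}$ lies outside this box.
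\end{itemize}
Let $Q_d$ be the proof-net of $t_d$ obtained by cutting the boxed $h_d$ against $D\,p_d$. It has depth $d$. Its contractions are $w_d,\ldots,w_1$, where $w_n$ belongs to the copy of $D$ applied to $p_n$ and has depth $d-n$.

\begin{lemma}\label{lem:cheap}
$Q_d$ has a normalisation of cost $21\cdot2^d-14d-23$.
\end{lemma}
\begin{proof}
Fire the outermost redex and merge the box of $h_d$ into that of $p_d$. The resulting box is closed and has $12(d-1)+(2d-1)=14d-13$ binary nodes. Fire $w_d$ on it, and merge the two copies into the $\S$-box. Each subterm $x\,I$ has now become $p_d\{h_d/y\}\,I$.

If $d=1$, one more $\lin$-step on each side gives the normal form. If $d>1$, three $\lin$-steps on each side, which substitute $I$ for $g_d$ and reduce $h_d\,I$ to $h_{d-1}$, give a copy of $Q_{d-1}$. We normalise both copies recursively. The cost $C_d$ satisfies $C_1=5$ and $C_d=2C_{d-1}+14d-5$, and the formula follows.
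\end{proof}

The cost remains $O(2^d)$ if neutral steps and copied doors are charged too, since the reduction handles $2^{d-n}$ copies of $Q_n$, each with $O(n)$ nodes.

\subsection{Counting the Meetings}

Label $Q_d$ by depths, so that $w_1,\ldots,w_d$ have distinct sorts. Its sharing graph is the syntax graph of $t_d$, and port $s$ of each fan leads to the $s$-th occurrence of $x$. We say that a run \emph{enters} or \emph{leaves} a subterm \emph{with} $S$ when it goes down or up the root edge of that subterm with multiplicative stack $S$. The moves at multiplicative nodes are the following, together with their reverses:
\begin{itemize}
\item A run that enters $t\,t'$ with $S$ enters $t$ with $2S$. A run that leaves $t'$ with $S$ enters $t$ with $1S$.
\item A run that enters $\lambda x.t$ with $2S$ enters $t$ with $S$. A run that enters an occurrence of $x$ with $S$ leaves $\lambda x.t$ with $1S$, after crossing the fan of $x$ if there is one.
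\end{itemize}
For instance, a run that enters $I$ with $aS$ leaves it with $\bar aS$, where $\bar a=3-a$.

\begin{lemma}\label{lem:many}
The sharing graph of $Q_d$ has at least $d\,2^{d-1}$ meetings.
\end{lemma}
\begin{proof}
Three facts follow directly from the moves.
\begin{enumerate}
\item Let $\gamma_1=11$ and $\gamma_2=121$. A run that enters $D\,t$ with $\gamma_sS$ enters the $s$-th subterm $x\,I$ with $S$. It then pushes $s$ at the fan of $D$ and enters $t$ with $2S$.
\item Suppose that a run enters the variable $g_n$ with $aS$, and that $s$ is on top of the stack of $w_n$. It leaves the binder of $g_n$ with $1aS$, pops $s$ at $w_n$, and enters the $s$-th copy of $I$ with $aS$. It then retraces its way and leaves $g_n$ with $\bar aS$. Its fan letters are $\pop{w_n}s\push{w_n}s$. We call this a \emph{visit} to $w_n$.
\item A run that enters $h_n$ with $S$ leaves it with $\eta_n(S)$, where $\eta_1(aS)=\bar aS$ and
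\[ \eta_{n+1}(2S)=12S,\qquad\eta_{n+1}(12S)=2S,\qquad\eta_{n+1}(11S)=11\,\eta_n(S). \]
\end{enumerate}

Let $k_d=h_d$ and $k_n=k_{n+1}\,g_{n+1}$, so that $k_1$ is the argument of the innermost $D$. We claim that a run that enters $k_n$ with $S$ leaves it with $\eta_n(S)$. We also claim that its fan letters in between come from visits to $w_d,\ldots,w_{n+1}$, that each of these fans is visited, and that the first visits occur in this order.

For $n=d$ this is fact~3. Suppose that the claim holds for $n+1$, and put $S'=\eta_n(S)$. A run that enters $k_n$ with $S$ goes through the following subterms, from left to right:
\[
\begin{array}{l|ccccc}
\text{subterm} & k_{n+1} & g_{n+1} & k_{n+1} & g_{n+1} & k_{n+1}\\ \hline
\text{entered with} & 2S & 2S & 11S & 1S' & 12S'\\
\text{left with} & 12S & 1S & 11S' & 2S' & 2S'
\end{array}
\]
It then leaves $k_n$ with $S'$. The first visit to $w_{n+1}$ comes after a whole passage through $k_{n+1}$, and the claim follows.

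Now let $\sigma\in\{1,2\}^d$, and enter $t_d$ with $\gamma_{\sigma_d}\cdots\gamma_{\sigma_1}S$. By fact~1, the run pushes $\sigma_d,\ldots,\sigma_1$ at $w_d,\ldots,w_1$ and enters $k_1$ with $2S$. By the claim, it makes its first visits to $w_d,\ldots,w_2$ in this order and leaves $k_1$. Its next fan letter is a pop at $w_1$. Throughout, every letter of $w_m$ has port number $\sigma_m$.

For each $n$, consider the path strictly between the first push and the first pop at $w_n$. It is valid, has both ends at the principal port of $w_n$, and contains no letter of that sort. So it is a meeting. It contains the first push at $w_m$ for every $m<n$, and the first visit to $w_m$ for every $m>n$. It therefore determines $\sigma_m$ for all $m\neq n$. As $\sigma$ varies, we obtain $2^{d-1}$ different meetings that start at $w_n$.
\end{proof}

\begin{theorem}[Tightness]\label{th:lower}
For all $d,r\geq1$ there is a weakening-free \LAL\ proof-net $N$ of depth $d$, with a normalisation $\rho$, such that
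\[ C(\rho)\leq21\,r\,2^d\qquad\text{and}\qquad T(N)\geq r\,d\,2^{d-2}\geq\frac{d}{84}\,C(\rho). \]
For $r=1$ and growing $d$, this gives $T(N)=\Omega\bigl(C(\rho)\log C(\rho)\bigr)$.
\end{theorem}
\begin{proof}
Apply a free variable of type $Z_{d+1}\lin\cdots\lin Z_{d+1}\lin\alpha$ to $r$ copies of $Q_d$, and normalise each copy as in Lemma~\ref{lem:cheap}. Each copy keeps the meetings found in Lemma~\ref{lem:many}, and Proposition~\ref{prop:count} gives the bound on $T(N)$. For $r=1$ we have $d\geq\log_2(C(\rho)/21)$.
\end{proof}

\section{Conclusions}

At depth $d\geq1$, the worst-case ratio between the number of interactions and the cost of the cheapest proof-net normalisation lies between $d/84$ and $8d+20$, both in \EAL\ and in \LAL. At fixed depth the abstract algorithm is thus within a constant factor of every proof-net strategy. When the depth grows, it can be asymptotically slower than plain box copying, even though there is no garbage and no bookkeeping.

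Two questions remain open. In terms of the cost $C$ alone, our bounds leave a gap between $C\log C$ and $C^{3/2}$. The extension to arbitrary lambda-terms, proposed in \cite{BCD}, needs a substitute for Lemma~\ref{lem:annih}, because fans then change their indices during reduction.

\end{document}
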